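# A short proof of K-theoretic Poitou–Tate duality in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braunling proved that the $K(1)$-local $K$-theory of a smooth proper scheme over a ring of $S$-integers is Anderson dual to that of its category of locally compact modules. We give a shorter proof. The main step is to compare a $K$-theoretic trace with the étale trace. We do this by evaluating both on one class, a Brauer class supported at a closed point of a $p$-adic fibre. No six-functor formalism for sheaves of spectra and no motivic homotopy theory is needed. We also prove the required cofibre sequence for locally compact modules directly. The duality extends to regular flat proper schemes.

## 1. Introduction

### The theorem

Let $p$ be an odd prime and $F$ a number field. Let $S$ be a finite set of places containing the infinite places and the places above $p$. Write $S_f$ for the set of finite places in $S$, and put $R=\mathcal O_S$. Let $\pi\colon X\to\operatorname{Spec}R$ be smooth and proper of relative dimension $d$, and put $X_v=X\times_RF_v$.

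Let $\mathsf{LCA}_R$ be the exact category of locally compact Hausdorff $R$-modules in a fixed universe. Its admissible monics are the closed embeddings, and its admissible epics are the open surjections. All stable $\infty$-categories below are tacitly idempotent completed.

Let $\mathsf{LC}_R$ be the quotient of $D^b(\mathsf{LCA}_R)$ by the modules whose underlying topological group is a finite-dimensional real vector space. Following [Br25], put
$$\mathsf{LC}_X=\operatorname{Perf}X\otimes_R\mathsf{LC}_R,\qquad
\rho_!\colon\ \mathsf{LC}_X\xrightarrow{\ \pi_*\otimes1\ }\mathsf{LC}_R\xrightarrow{\ \text{forget}\ }\mathsf{LC}_{\mathbb Z[1/p]}.$$
The functor $\rho_!$ is exact, and $\operatorname{Perf}X$ acts on $\mathsf{LC}_X$.

Write $\mathcal K=L_{K(1)}K$, with $K$ nonconnective $K$-theory. Let $I=I_{\mathbb Z_p}\mathbb S_{\hat p}$ be the $K(1)$-local spectrum with
$$[Z,I]=\operatorname{Hom}\big(\pi_0(Z\otimes\mathbb S/p^\infty),\mathbb Q_p/\mathbb Z_p\big)\quad\text{for $K(1)$-local }Z.\tag{1.1}$$
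The trace $\operatorname{tr}\colon\mathcal K(\mathsf{LC}_{\mathbb Z[1/p]})\to I$ is constructed in §4. For $r\ge1$ put $\Lambda=\mathbb Z/p^r$, identified with $p^{-r}\mathbb Z/\mathbb Z\subset\mathbb Q_p/\mathbb Z_p$.

**Theorem** ([Br25, Theorem A]).

1. *The pairing*
$$\mathcal K(X)\otimes\mathcal K(\mathsf{LC}_X)\longrightarrow\mathcal K(\mathsf{LC}_X)\xrightarrow{\rho_!}\mathcal K(\mathsf{LC}_{\mathbb Z[1/p]})\xrightarrow{\operatorname{tr}}I$$
*is perfect, meaning that both adjoint maps are equivalences. In particular $\mathcal K(\mathsf{LC}_X)\simeq I_{\mathbb Z_p}\mathcal K(X)$.*

2. *For every $r\ge1$ there are strongly convergent descent spectral sequences, zero for odd $t$,*
$$E_2^{s,t}=H^s(X,\Lambda(-t/2))\Rightarrow\pi_{-s-t}\big(\mathcal K(X)/p^r\big),$$
$${}^cE_2^{s,t}=H_c^s(X,\Lambda(-t/2))\Rightarrow\pi_{-s-t}\big(\Sigma^{-1}\mathcal K(\mathsf{LC}_X)/p^r\big).$$
*The action induces a pairing of spectral sequences $E\otimes{}^cE\to{}^cE$, which is the cup product on $E_2$. The map $\operatorname{tr}\circ\rho_!$ induces the étale trace on ${}^cE_2^{2d+3,-2d-2}$. So the pairing on $E_2$ is the classical higher-dimensional Poitou–Tate pairing.*

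### Previous work

The idea of such a duality goes back to Clausen [Cl13, Cl17]. Blumberg and Mandell [BM20] proved it for $\mathcal O_F[1/p]$, with the compactly supported side defined as a homotopy fibre. Cho [Ch25] treated $p=2$. Braunling [Br23] proved the version with locally compact modules for $\mathcal O_S$.

For $d>0$, the only proof I know is Braunling's [Br25]. It has four steps.

* It imports a cofibre sequence from [Br23, Theorem 4.30], remarking that it lifts to the $R$-linear setting.
* It identifies the $K$-theory of $\mathsf{LC}_X$ with sections of a sheaf of spectra $j_!\pi_*\pi^*\mathcal K$, using recollement and henselian excision.
* It factors $X\to\operatorname{Spec}\mathbb Z[1/p]$ into a smooth proper map, an open immersion and a finite map, and compares each pushforward with a counit $f_!f^!\to1$. This uses six functors for sheaves of spectra, an equivalence $\pi^!\mathcal K\simeq\pi^*\mathcal K$, a comparison result from motivic homotopy theory, and a commutative cube involving Brauer groups.
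* It deduces perfectness from étale duality.

The second theorem of [Br25] is an independent negative result about a different construction. It is not discussed here.

### What is new

**The second and third steps are replaced by the evaluation of one class (§5).** For connected $X$, both traces are homomorphisms on the cyclic group $H_c^{2d+3}(X,\Lambda(d+1))$. A generator comes from a Brauer class at a closed point of $X_v$, where $v\mid p$. On modules supported at that point, $\rho_!$ is restriction of scalars to $\mathbb Q_p$. The comparison therefore reduces to the fact that corestriction preserves local invariants.

**The imported cofibre sequence gets a short direct proof (§3),** in the $R$-linear form that is needed. No result of [Br23], [Br25] or [BM20] is used.

**Smoothness can be weakened.** Part (1) holds for $X$ regular, flat and proper over $R$ (§7). This extension is proposed as future work in [Br25].

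Several ideas are borrowed. Deducing the theorem from étale duality through Whitehead towers, and normalizing the trace over $\mathbb Z[1/p]$, come from [BM20]. The double Eilenberg swindle comes from [Cl17], where it is credited to Lurie. Lemma 3.2 is a variant of the structure theory in [HS07, AB19, Br23]. Step 2 of Proposition 3.1 adapts a cofinality argument of Keller [Ke96, §12].

## 2. Classical inputs

We use the following two theorems, both of which are also inputs to [Br25]. Put $\mathcal K_r=\mathcal K\otimes\mathbb S/p^r$. Fix a multiplication with two-sided unit on $\mathbb S/p^r$, which exists because $p$ is odd. Associativity is not needed.

**(T) Thomason's theorem** ([Th85, Theorems 3.1 and 4.1, Appendix A]; see also [CM21, Theorem 1.3]). Let $Y$ be regular, separated and of finite type over $\mathbb Z[1/p]$ or over some $\mathbb Q_\ell$. Then $Y$ has finite étale $p$-cohomological dimension, and $\mathcal K_r$ is an étale sheaf on $Y$ that is the limit of its Postnikov tower. Its homotopy sheaves are
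$$\pi_{2i}\mathcal K_r=\Lambda(i),\qquad \pi_{2i+1}\mathcal K_r=0,$$
compatibly with products and pullback. Up to a choice of sign, fixed in Lemma 5.1, the identification of $\pi_2$ with $\mu_{p^r}$ is the Bockstein into the sheaf $K_1=\mathbb G_m$.

**(D) Étale duality** ([Mi06, II.2.3, II.2.6, II.7.7]; see also [GS18]). Étale cohomology with compact support sits in a cofibre sequence
$$R\Gamma(X,\Lambda(i))\to\bigoplus_{v\in S_f}R\Gamma(X_v,\Lambda(i))\xrightarrow{\ \partial\ }R\Gamma_c(X,\Lambda(i))[1],\tag{2.1}$$
compatibly with cup product by $R\Gamma(X,\Lambda(*))$. The infinite places do not contribute, since $p$ is odd.

The trace $\operatorname{Tr}_X\colon H_c^{2d+3}(X,\Lambda(d+1))\to\Lambda$ is the relative trace of $\pi$ followed by $H^3_c(R,\Lambda(1))\cong\Lambda$. By construction,
$$\operatorname{Tr}_X\circ\,\partial=\sum_v\operatorname{inv}_v\circ\operatorname{Tr}_{X_v/F_v}.\tag{2.2}$$
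For all $s,i\in\mathbb Z$, cup product and trace give a perfect pairing of finite groups
$$H^s(X,\Lambda(i))\times H_c^{2d+3-s}(X,\Lambda(d+1-i))\to\Lambda.\tag{2.3}$$
In particular $H^s_c=0$ for $s>2d+3$, and $\operatorname{Tr}_X$ is an isomorphism when $X$ is connected.

We also use three formal facts. The functor $\operatorname{Perf}X\otimes_R-$ preserves exact sequences of $R$-linear stable $\infty$-categories [HSS17, §5]. It sends $\operatorname{Perf}F_v$ to $\operatorname{Perf}X_v$ [BFN10]. Finally, $K$-theory is lax symmetric monoidal [BGT14].

## 3. Locally compact modules

Let $\beta\colon\operatorname{Perf}F_v\to\mathsf{LC}_R$ be the functor that gives a finite-dimensional $F_v$-vector space its natural topology.

**Proposition 3.1.** *Let $E$ be a functor from $R$-linear stable $\infty$-categories to a stable $\infty$-category, sending exact sequences to cofibre sequences. Then base change and $\beta$ give a cofibre sequence*
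$$E(\operatorname{Perf}R)\to\bigoplus_{v\in S_f}E(\operatorname{Perf}F_v)\xrightarrow{\ \beta\ }E(\mathsf{LC}_R).$$

Put $A=\prod_{v\in S}F_v=A_\infty\times A_f$. Recall that $R$ is discrete and cocompact in $A$, and that $F$ is dense in $A$. Since the class group is finite, $R=\mathcal O_F[1/a]$ for some $a\in\mathcal O_F$.

An *$A$-space* is a finitely generated $A$-module with its natural topology. We note two properties.

* **(i)** A continuous $R$-linear map between $A$-spaces is $F$-linear, hence $A$-linear.
* **(ii)** An $A$-space has no nonzero compact $R$-submodule, because $R$ is unbounded in each $F_v$ with $v\in S$. It has no proper open $R$-submodule, because $A_\infty$ is connected and $a^n\to0$ in $A_f$.

Call an object of $\mathsf{LCA}_R$ *c.g.* if it is generated as an $R$-module by a compact subset. Compact modules and $A$-spaces are c.g. A discrete module is c.g. exactly when it is finitely generated. Every compact subset of a module lies in an open c.g. submodule. Compact sets lift to compact sets along open surjections, so an extension of c.g. modules is c.g.

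**Lemma 3.2.**

(a) *Every $M\in\mathsf{LCA}_R$ has submodules $C\subset U$ with $C$ compact, $U$ open, and $U/C$ an $A$-space.*

(b) *$A$-spaces are injective in $\mathsf{LCA}_R$.*

(c) *A closed submodule of a c.g. module is c.g.*

*Proof.* (a) By the principal structure theorem for locally compact abelian groups [Mo77], $M$ has an open subgroup $H=\mathbb R^m\times B$ with $B$ compact. Replacing $B$ by the compact group $\mathcal O_FB$, we may assume that $B$ is an $\mathcal O_F$-submodule.

Multiplication by $a$ is an automorphism of $M$. So $aH$ is open, and its largest compact subgroup is $aB$. Thus $aB=B\cap aH$ is open in $B$, and $B/aB$ is finite.

The intersection $C=\bigcap_na^nB$ is a compact $R$-submodule. After dividing by it, we may assume $C=0$. Then $B=\varprojlim B/a^nB$ by compactness. By the complete form of Nakayama's lemma, $B$ is a finitely generated module over $\varprojlim\mathcal O_F/a^n=\prod_{v\in S_f}\mathcal O_v$, with the $a$-adic topology.

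In particular $B$ is profinite. So $\mathbb R^m$ is the identity component of $M$, and is therefore a module over $\mathcal O_F\otimes\mathbb R=A_\infty$. The open submodule $U=\bigcup_n a^{-n}H=\mathbb R^m\times B[1/a]$ is an $A$-space.

(b) It suffices to split every closed embedding $V\subset M$ of an $A$-space. Take $C\subset U$ as in (a). By (ii), $V\subset U$ and $V\cap C=0$. By (i), the injection $V\to U/C$ is $A$-linear, so it splits, as $A$ is a product of fields. This gives a continuous retraction $U\to V$.

Since $V$ is divisible and $R$ is Dedekind, the retraction extends to an $R$-linear map $M\to V$. The extension is continuous because $U$ is open.

(c) Let $N$ be closed in a c.g. module $M$, and consider $N\cap C\subset N\cap U\subset N$. The first term is compact. The last quotient is a submodule of the finitely generated discrete module $M/U$. Since $C$ is compact, the middle quotient is a closed submodule $N'$ of the $A$-space $U/C$.

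Choose $x_1,\dots,x_k\in N'$ that span $AN'$ over $A$, and a compact set $\Omega$ with $A=R+\Omega$. Then
$$N'=\sum Rx_j+\Big(N'\cap\sum\Omega x_j\Big),$$
so $N'$ is c.g. Hence $N$ is c.g. ∎

*Proof of Proposition 3.1.* Let $\mathcal T=D^b(\mathsf{LCA}_R)$. Let $\mathcal G\subset\mathcal T$ be the thick subcategory generated by the c.g. modules.

*Step 1: computing $E(\mathcal G)$.* Discrete projective modules are projective in $\mathsf{LCA}_R$, so $\mathcal D=D^b(\operatorname{Mod}_R)$ is a full subcategory of $\mathcal T$. By Pontryagin duality, so is the bounded derived category $\mathcal C$ of compact modules. Countable sums and countable products, respectively, give $R$-linear Eilenberg swindles. Hence $E(\mathcal D)=E(\mathcal C)=0$.

By Lemma 3.2(b), (i) and (ii), $\operatorname{Perf}A$ is a full subcategory of $\mathcal T$ that receives no nonzero maps from $\mathcal C$. By Lemma 3.2(a) and the sequence $R\to A\to A/R$, the subcategories $\mathcal C$ and $\operatorname{Perf}A$ generate $\mathcal G$. So $\operatorname{Perf}A\to\mathcal G/\mathcal C$ is an equivalence, and therefore
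$$E(\operatorname{Perf}A)\xrightarrow{\ \sim\ }E(\mathcal G).$$
The $R$-linear functor $\operatorname{Perf}R\to\mathcal G/\mathcal C\simeq\operatorname{Perf}A$ sends $R$ to $A$, so it is base change.

*Step 2: every map from an object of $\mathcal G$ to an object of $\mathcal D$ factors through $\operatorname{Perf}R$.* Let $G$ be a bounded complex of c.g. modules. Let $M\to G$ be a quasi-isomorphism of bounded complexes, with acyclic cone $(Z,\delta)$. We first factor $G\to Z$ through an acyclic subcomplex $U\subset Z$ with open c.g. terms, by descending induction on the degree.

Suppose $U^{n+1}$ has been chosen. The module $U^{n+1}\cap\ker\delta$ is c.g. by Lemma 3.2(c), and $\delta^{-1}(U^{n+1})$ maps onto it by an open map. So we can choose an open c.g. submodule $U^n\subset\delta^{-1}(U^{n+1})$ that contains the image of $G^n$ and maps onto $U^{n+1}\cap\ker\delta$. This constructs $U$.

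Now $G'=\operatorname{cone}(G\to U)[-1]$ has c.g. terms, and the quasi-isomorphism $G'\to G$ factors through $M$ up to homotopy. So every morphism out of $G$ in $\mathcal T$ is represented by a chain map out of such a $G'$.

It follows that, up to isomorphism, bounded complexes of c.g. modules are closed under cones in $\mathcal T$. Hence $\mathcal G$ consists of their retracts. A chain map from $G'$ to a complex of discrete modules has finitely generated image in each degree, and this image is a perfect complex. This proves the claim.

*Step 3: conclusion.* Applying Step 2 to identity maps gives $\mathcal D\cap\mathcal G=\operatorname{Perf}R$. Verdier's criterion [KS06, Proposition 10.2.6] says that if every map from $\mathcal G$ to $\mathcal D$ factors through $\mathcal D\cap\mathcal G$, then $\mathcal D/(\mathcal D\cap\mathcal G)\to\mathcal T/\mathcal G$ is fully faithful. Every module is an extension of a discrete module by a c.g. one, so
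$$\mathcal D/\operatorname{Perf}R\simeq\mathcal T/\mathcal G.$$
Since $E(\mathcal D)=0$, the sequence $E(\operatorname{Perf}R)\to E(\mathcal G)\to E(\mathcal T)$ is a cofibre sequence. By Step 1 it reads
$$E(\operatorname{Perf}R)\to E(\operatorname{Perf}A_\infty)\oplus E(\operatorname{Perf}A_f)\to E(\mathcal T).$$
Finally, $\mathsf{LC}_R=\mathcal T/\operatorname{Perf}A_\infty$. Dividing the last two terms by $E(\operatorname{Perf}A_\infty)$ gives the result. ∎

## 4. The spectral sequences and the trace

Put $P=\mathcal K(X)$ and $Q=\mathcal K(\mathsf{LC}_X)$, and write $P_r=P/p^r$ and $Q_r=Q/p^r$. Apply Proposition 3.1 to $\mathcal K(\operatorname{Perf}X\otimes_R-)$, which takes values in $P$-modules. We get a cofibre sequence of $P$-modules
$$P\to\bigoplus_{v\in S_f}\mathcal K(X_v)\xrightarrow{\ \beta\ }Q.\tag{4.1}$$

### Filtrations

For $Y$ as in (T), filter $\mathcal K_r(Y)$ by the Whitehead tower of the sheaf $\mathcal K_r$:
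$$W^i(Y)=\Gamma(Y,\tau_{\ge2i}\mathcal K_r),\qquad\operatorname{gr}^i(Y)=R\Gamma(Y,\Lambda(i))[2i].$$
The Whitehead tower is lax monoidal and commutes with pullback. So multiplication lifts to a pairing of filtered spectra $W^i\otimes W^j\to W^{i+j}$, natural in $Y$. On graded pieces it comes from $\Lambda(i)\otimes\Lambda(j)\to\Lambda(i+j)$, so it is the cup product.

By (T), the filtration is *finite in each degree*: for fixed $n$, the group $\pi_nW^i(Y)$ is zero for $i\gg0$ and equals $\pi_n\mathcal K_r(Y)$ for $i\ll0$. The *symbol* of an element of $\pi_nW^i(Y)$ is its image in $H^{2i-n}(Y,\Lambda(i))$.

Using (4.1), define
$$W^iP_r=W^i(X),\qquad W^iQ_r=\operatorname{cofib}\Big(W^i(X)\to\bigoplus_{v\in S_f}W^i(X_v)\Big).$$
Both filtrations are finite in each degree. By (2.1),
$$\pi_n\operatorname{gr}^iP_r=H^{2i-n}(X,\Lambda(i)),\qquad\pi_n\operatorname{gr}^iQ_r=H_c^{2i+1-n}(X,\Lambda(i)).\tag{4.2}$$
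The map $\beta$ is filtered and induces $\partial$ on graded pieces.

Taking cofibres of the products gives a filtered pairing $W^iP_r\otimes W^jQ_r\to W^{i+j}Q_r$. It lifts the action of $P_r$ on $Q_r$, because (4.1) is $P$-linear. By (2.1), it is the cup product on graded pieces.

The spectral sequences of these two filtrations, indexed by $t=-2i$, are those in part (2) of the theorem. They converge strongly because the filtrations are finite in each degree. A pairing of filtered spectra induces a pairing of spectral sequences [Du03]. This proves part (2), except for the assertion about the trace.

### The trace

By (4.2) and (D), $\pi_n\operatorname{gr}^iQ_r=0$ for $n<2i-2d-2$. Hence
$$\pi_nW^{d+2}Q_r=0\quad\text{for }n\le1.\tag{4.3}$$
We therefore have an edge map
$$e_X\colon H_c^{2d+3}(X,\Lambda(d+1))\cong\pi_0W^{d+1}Q_r\longrightarrow\pi_0Q_r.$$

For $X=\operatorname{Spec}R=\operatorname{Spec}\mathbb Z[1/p]$, the edge map is an isomorphism. Indeed, restriction $H^s(\mathbb Z[1/p],\Lambda)\to H^s(\mathbb Q_p,\Lambda)$ is bijective for $s=0$. It is injective for $s=1$, since $\mathbb Q$ has no nontrivial extension unramified at all finite primes. So $H^0_c(X,\Lambda)=H^1_c(X,\Lambda)=0$. By (4.2), both $\pi_0$ and $\pi_1$ of $Q_r/W^1Q_r$ vanish, as required.

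This gives isomorphisms
$$\operatorname{tr}=\operatorname{Tr}\circ\,e^{-1}\colon\ \pi_0\mathcal K_r(\mathsf{LC}_{\mathbb Z[1/p]})\xrightarrow{\ \sim\ }p^{-r}\mathbb Z/\mathbb Z.$$
They are compatible with the maps $\mathbb S/p^r\to\mathbb S/p^{r+1}$, which induce the inclusions $\mu_{p^r}\subset\mu_{p^{r+1}}$ on the sheaves $\pi_2$. By (1.1), their colimit defines $\operatorname{tr}\colon\mathcal K(\mathsf{LC}_{\mathbb Z[1/p]})\to I$. This is the normalization used in [BM20] and [Br25].

A finite extension $L/\mathbb Q_p$ has cohomological dimension $2$, so $\pi_0W^1(L)=H^2(L,\Lambda(1))$. By (2.2),
$$\operatorname{tr}(\beta b)=\operatorname{inv}(b)\qquad\text{for }b\in\pi_0W^1(\mathbb Q_p).\tag{4.4}$$

For general $X$, write $\theta\colon\pi_0Q_r\to\Lambda$ for the homomorphism $\operatorname{tr}\circ\rho_!$.

## 5. Evaluating the trace at one point

We need to understand pushforward in only two elementary cases.

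**Lemma 5.1.**

(a) *Let $f\colon Y'\to Y$ be a finite étale map of schemes as in (T). Then $f_*\colon\mathcal K_r(Y')\to\mathcal K_r(Y)$ lifts to a filtered map, which induces the étale transfer on graded pieces.*

(b) *Let $x$ be a rational point of a smooth $d$-dimensional variety $Y$ over a $p$-adic field. Then $[\mathcal O_x]\in\pi_0\mathcal K_r(Y)$ lifts to an element $\xi\in\pi_0W^d(Y)$ whose symbol is the cycle class $\operatorname{cl}(x)$.*

*Proof.* (a) Pushforward of perfect complexes commutes with étale base change. So it defines a map of sheaves $f_*\mathcal K_r\to\mathcal K_r$ on $Y$. Étale locally, $Y'$ is a finite disjoint union of copies of $Y$. There the sheaf functor $f_*$ is a finite direct sum, and our map is the sum map.

Hence $f_*$ commutes with truncation, and the map on homotopy sheaves is the usual transfer $f_*\Lambda(i)\to\Lambda(i)$. Now truncate and take global sections.

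(b) First consider a unit $u$ on a scheme as in (T). It defines an element of $\pi_1$ of the sections of $\tau_{\ge1}K$, where $K$ is étale sheafified. Modulo $p^r$ this sheaf is $2$-connective, with lowest Postnikov section
$$(\Sigma\mathbb G_m)/p^r=\Sigma^2\mu_{p^r}.$$
So $[u]$ lifts to $\pi_1W^1$, and its symbol is the Kummer class of $u$, up to a universal sign.

For $Z$ closed in $U$, put $W^i_Z(U)=\operatorname{fib}(W^i(U)\to W^i(U\setminus Z))$. This filters $K$-theory with supports, and its graded pieces are étale cohomology with supports. The product of sheaves gives products $W^i_Z\otimes W^j_{Z'}\to W^{i+j}_{Z\cap Z'}$.

Choose an open neighbourhood $U$ of $x$ with étale coordinates $u_1,\dots,u_d$ whose only common zero is $x$. Put $D_j=\{u_j=0\}$. Apply the boundary map
$$\pi_1W^1(U\setminus D_j)\to\pi_0W^1_{D_j}(U)$$
to $[u_j]$. Up to universal signs, the boundary of $[u_j]$ in $K$-theory is the class of the complex $\mathcal O\xrightarrow{u_j}\mathcal O$, and the boundary of its Kummer class is $\operatorname{cl}(D_j)$ [De77, Cycle, §2].

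So the class of this complex has a lift $\xi_j\in\pi_0W^1_{D_j}(U)$ with symbol $\pm\operatorname{cl}(D_j)$. The sign depends only on conventions. We fix the sign of the identification $\pi_2\mathcal K_r\cong\Lambda(1)$ in (T), once and for all, so that it is $+$.

The product $\xi_1\cdots\xi_d\in\pi_0W^d_{\{x\}}(U)$, in any bracketing, lifts the class of the Koszul complex. That class is $[\mathcal O_x]$. The symbol of the product is
$$\operatorname{cl}(D_1)\cup\dots\cup\operatorname{cl}(D_d)=\operatorname{cl}(x).$$
By Zariski excision, $W^d_{\{x\}}(U)=W^d_{\{x\}}(Y)$. Forgetting supports gives $\xi$. ∎

**Proposition 5.2.** $\theta\circ e_X=\operatorname{Tr}_X$.

*Proof.* Both sides are additive over connected components, so assume $X$ is connected and nonempty. Then $\operatorname{Tr}_X$ is an isomorphism onto $\Lambda$. It therefore suffices to find one class $c$ with
$$\operatorname{Tr}_X(c)=1=\theta(e_Xc).$$

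*The class.* Choose a place $v\mid p$, a finite extension $L/F_v$, and a point $x\in X_v(L)$. Put $X_L=X\times_RL$. We have a commutative square with finite étale rows:
$$\begin{array}{ccc}
X_L&\xrightarrow{\ f\ }&X_v\\
{\scriptstyle h}\big\downarrow&&\big\downarrow{\scriptstyle g}\\
\operatorname{Spec}L&\xrightarrow{\ q\ }&\operatorname{Spec}\mathbb Q_p.
\end{array}$$
Let $b\in\pi_0W^1(L)=H^2(L,\Lambda(1))$ have invariant $1\in\Lambda$. Let $\xi\in\pi_0W^d(X_L)$ be the lift of $[\mathcal O_x]$ from Lemma 5.1(b). By Lemma 5.1(a), the element
$$z=f_*(\xi\cdot h^*b)\in\pi_0W^{d+1}(X_v)$$
is defined and has symbol $\sigma=f_*(\operatorname{cl}(x)\cup h^*b)$. Put $c=\partial\sigma$. Since $\beta$ is filtered and induces $\partial$, we have $e_X(c)=\beta z$.

*The étale trace.* The class of a rational point has trace $1$, traces are transitive, and corestriction preserves local invariants. So (2.2) gives
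$$\operatorname{Tr}_X(c)=\operatorname{inv}_v\operatorname{Tr}_{X_v/F_v}(\sigma)=\operatorname{inv}_v(\operatorname{cor}_{L/F_v}b)=1.$$

*The $K$-theoretic trace.* There is an equivalence of functors
$$\rho_!\circ\beta\simeq\beta\circ g_*\colon\ \operatorname{Perf}X_v\to\mathsf{LC}_{\mathbb Z[1/p]}.$$
Indeed, $\pi_*\otimes1$ commutes with $1\otimes\beta$. By flat base change, $\pi_*\otimes1$ on $\operatorname{Perf}X_v$ is pushforward to $F_v$. Finally, an $F_v$-vector space and its underlying $\mathbb Q_p$-vector space define the same locally compact $\mathbb Z[1/p]$-module.

The functor $h_*(\mathcal O_x\otimes h^*-)$ is the identity of $\operatorname{Perf}L$. Hence, in $\pi_0\mathcal K_r(\mathbb Q_p)$,
$$g_*z=q_*h_*([\mathcal O_x]\cdot h^*b)=q_*b.$$
By Lemma 5.1(a) and (4.4),
$$\theta(e_Xc)=\operatorname{tr}(\rho_!\beta z)=\operatorname{tr}(\beta q_*b)=\operatorname{inv}(\operatorname{cor}_{L/\mathbb Q_p}b)=1.\qquad∎$$

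This completes the proof of part (2).

## 6. Perfectness

**Modulo $p$.** Take $r=1$. Write $Z^\vee=\operatorname{Hom}(Z,I_{\mathbb Q/\mathbb Z})$ for the Brown–Comenetz dual in spectra, so that $\pi_nZ^\vee=\operatorname{Hom}(\pi_{-n}Z,\mathbb Q/\mathbb Z)$.

By (4.3), $\theta$ defines a map $Q_1/W^{d+2}Q_1\to I_{\mathbb Q/\mathbb Z}$. Composing the filtered pairing with this map and taking adjoints gives a map of filtered spectra
$$\varphi^i\colon W^iP_1\longrightarrow\big(Q_1/W^{d+2-i}Q_1\big)^\vee.$$
On graded pieces it is a map $\operatorname{gr}^iP_1\to(\operatorname{gr}^{d+1-i}Q_1)^\vee$. By (4.2) and Proposition 5.2, its effect on homotopy groups is adjoint to (2.3). So it is an equivalence.

The cofibre of $\varphi^i$ is therefore independent of $i$. Each of its homotopy groups vanishes for $i\gg0$, because the filtrations are finite in each degree. So every $\varphi^i$ is an equivalence. Taking $i\ll0$, we find that
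$$\pi_n(P/p)\times\pi_{-n}(Q/p)\to\mathbb Z/p,\qquad(y,y')\mapsto\theta(yy'),\tag{6.1}$$
is a perfect pairing. The groups are finite by (4.2) and (D).

**Integrally.** Let $\varphi\colon P\to\operatorname{Hom}(Q,I)$ be adjoint to the pairing of the theorem. The pairing (6.1) factors through $\varphi/p$ in its first variable, so $\pi_n(\varphi/p)$ is injective.

By (1.1) and the equivalence $\mathbb S/p\otimes\mathbb S/p^\infty\simeq\Sigma\mathbb S/p$, the target of $\pi_n(\varphi/p)$ is
$$[\Sigma^{n-1}Q/p,\,I]\cong\operatorname{Hom}\big(\pi_{-n}(Q/p),\mathbb Q_p/\mathbb Z_p\big).$$
By (6.1), this group has the same finite order as $\pi_n(P/p)$. So $\varphi/p$ is an equivalence. Both $P$ and $\operatorname{Hom}(Q,I)$ are $p$-complete, so $\varphi$ is an equivalence.

The last two paragraphs apply equally with $P$ and $Q$ exchanged. This proves part (1), and the theorem. ∎

## 7. Regular schemes

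**Corollary.** *Part (1) of the theorem holds for every regular scheme $X$ that is flat and proper over $R$.*

*Proof.* We may assume that $X$ is connected, of relative dimension $d$. The functor $\pi_*$ preserves perfect complexes because $\pi$ is proper and $R$ is regular. So $\rho_!$ is defined, and (T) and (2.1) still apply.

Geisser and Schmidt [GS18, §3 and Theorem 4.6] show that (2.3) is a perfect pairing of finite groups for such $X$, with respect to an isomorphism $H_c^{2d+3}(X,\Lambda(d+1))\cong\Lambda$. It is then perfect with respect to any such isomorphism. In particular §4 applies unchanged.

The generic fibre of $X$ is regular in characteristic zero, hence smooth, and so each $X_v$ is smooth. The construction in Proposition 5.2 therefore gives a class $c$ with $\theta(e_Xc)=1$. Thus $\theta\circ e_X$ is an isomorphism, and §6 applies with it as the trace. ∎
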